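\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the F\'eray--\'Sniady bound]%
{A short proof of the F\'eray--\'Sniady bound for characters of
symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inequality of F\'eray and \'Sniady
$$ |\chi^{\lambda}(\pi)| \leq
\left[a \max\left(\frac{r(\lambda)}{n},\frac{c(\lambda)}{n},
\frac{|\pi|}{n}\right)\right]^{|\pi|} $$
for the normalized irreducible characters of $S_n$, with $a=6$. Here
$r(\lambda)$ and $c(\lambda)$ count the rows and the columns of
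$\lambda$, and $|\pi|$ is the length of $\pi$ with respect to all
transpositions. The same proof shows that for $a=22$ the term $|\pi|/n$
can be deleted, whatever the shape of $\lambda$. We use only the
eigenvalues of the Jucys--Murphy elements and a $2\times 2$ matrix
whose square is zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normalized characters}
Let $\lambda$ be a Young diagram with $n\geq 1$ boxes, $r(\lambda)$ rows
and $c(\lambda)$ columns. Its largest hook has length
$s(\lambda)=r(\lambda)+c(\lambda)-1$. We realize the irreducible
representation $\rho^\lambda$ of $S_n$ by unitary operators on a Hilbert
space $V^\lambda$, extend it linearly to $\C[S_n]$, and put
$$ \chi^{\lambda}(f)=\frac{\Tr \rho^{\lambda}(f)}{\dim V^\lambda}
\qquad\text{for } f\in\C[S_n]. $$
Thus $|\chi^\lambda(f)|\leq\|\rho^\lambda(f)\|$, where $\|\cdot\|$ is
the operator norm. The length $|\pi|$ of $\pi\in S_n$ is the least $k$
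for which $\pi$ is a product of $k$ transpositions; a cycle on $l$ points
contributes $l-1$ to it. We abbreviate $N(N-1)\cdots(N-k+1)$ to $(N)_k$.

\subsection{History of the problem}
Roichman \cite{Roi96} obtained from the Murnaghan--Nakayama rule a
general bound on $|\chi^\lambda(\pi)|$ which decays at best like a fixed
constant raised to the power $|\pi|$. Much more is true for
\emph{balanced} diagrams, those with $s(\lambda)=O(\sqrt n)$. For them
the estimate
\begin{equation}
\label{eq:balanced}
|\chi^\lambda(\pi)|\leq \left(\frac{O(1)}{\sqrt n}\right)^{|\pi|}
\end{equation}
was proved by Biane \cite{Bia98} when $\pi$ is fixed, and by Rattan and
\'Sniady \cite{RS08} when $|\pi|=O(\sqrt n)$. Moore and Russell
conjectured that no restriction on $\pi$ is needed, see
\cite[Conjecture 3]{RS08}.

The inequality displayed in the abstract, for all shapes and with some
absolute constant $a$, is the main theorem of F\'eray and \'Sniady
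\cite[Theorem 1]{FS11}. They first prove a version of Stanley's character
formula, which is a signed sum over the factorizations
$\pi=\sigma_1\sigma_2$. Each summand counts colorings of a bipartite
graph. They bound it by cutting the graph into stars, and then count the
factorizations with the help of non-crossing partitions.

More recently Teyssier \cite{Tey25,Tey26} combined the
Murnaghan--Nakayama rule with estimates for the numbers of skew standard
tableaux. In \cite{Tey26} he settled the Moore--Russell conjecture by
proving that
\begin{equation}
\label{eq:teyssier}
|\chi^\lambda(\pi)|\leq
\left[5\cdot\frac{\delta(\lambda)\, s(\lambda)}{n}\cdot
\frac{s(\lambda)}{n}\right]^{|\pi|},
\end{equation}
where $\delta(\lambda)$ is the length of the diagonal of $\lambda$. This
gives a second proof of the F\'eray--\'Sniady inequality, without the
term $|\pi|/n$, for the diagrams with $\delta(\lambda)s(\lambda)=O(n)$.
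It does not cover all shapes: for a square with an extra row of length
$n^{3/4}$ the bound \eqref{eq:teyssier} is trivial, although
$s(\lambda)/n$ is of order $n^{-1/4}$.

\subsection{The main result}
We shall prove the following two inequalities by a single argument.

\begin{theorem}
\label{theo:main}
Let $\lambda$ be a Young diagram with $n$ boxes and let $\pi\in S_n$.
Then
\begin{equation}
\label{eq:FS}
|\chi^{\lambda}(\pi)| \leq
\left[6 \max\left(\frac{r(\lambda)}{n},\frac{c(\lambda)}{n},
\frac{|\pi|}{n}\right)\right]^{|\pi|}
\end{equation}
and
\begin{equation}
\label{eq:strong}
|\chi^{\lambda}(\pi)| \leq
\left[\frac{11\, s(\lambda)}{n}\right]^{|\pi|}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:FS} is the theorem of F\'eray and \'Sniady with
$a=6$. Inequality \eqref{eq:strong} contains \eqref{eq:balanced} for all
$\pi$. Since $\delta(\lambda)s(\lambda)\geq n$, it also implies
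\eqref{eq:teyssier} with $11$ in place of $5$. As far as we know,
\eqref{eq:strong} is new for general shapes.

\subsection{The main tool: sums over distinct indices}
We will write a multiple of $\chi^\lambda(\pi)$ as the normalized trace
of a sum of products of $|\pi|$ transpositions. This sum would factorize
if its indices were not required to be distinct. The next proposition
deals with that requirement.

\begin{proposition}
\label{prop:distinct}
Let $I$ be a finite set and let $A_{t,x}$, for $1\leq t\leq k$ and
$x\in I$, be operators on a finite-dimensional complex Hilbert space
$V$. Assume that
$$ \Big\| \sum_{x\in I}\varepsilon_x A_{t,x} \Big\| \leq M $$
for every $t$ and every choice of signs $\varepsilon_x=\pm1$. Then
$$ \Bigg\| \sum_{\substack{x_1,\dots,x_k\in I\\ \text{distinct}}}
A_{1,x_1}\cdots A_{k,x_k} \Bigg\| \leq (2M)^k. $$
\end{proposition}

\begin{example}
If $x,y,z\in\{3,\dots,n\}$ are distinct, then $(1,x)(1,y)(2,z)$ is
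conjugate to $\pi=(1,2,3)(4,5)$. Hence
$$ (n-2)_3\ \chi^\lambda(\pi)=
\chi^\lambda\Bigg(\sum_{\substack{x,y,z\geq 3\\ \text{distinct}}}
(1,x)(1,y)(2,z)\Bigg). $$
By Proposition \ref{prop:distinct}, it is enough to bound the norms of
$\sum_x \pm(1,x)$ and $\sum_x\pm(2,x)$ in the representation
$\rho^\lambda$.
\end{example}

The ingredients have predecessors. The study of asymptotics of characters
through sums of transpositions with a common point goes back to Biane
\cite{Bia98}, and products of such sums with several centers appear in
the work of Okounkov \cite{Oko00}. Proposition \ref{prop:distinct} is an
operator relative of a lemma of Ortega-Cerd\`a, Ouna\"ies and Seip
\cite[Lemma 1]{OOS09}, who extract the multilinear part of a polynomial
by means of bounded random variables with mean one and vanishing higher
moments. We follow the same idea with commuting square-zero matrices,
familiar as spin raising operators, in place of the random variables.

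\subsection{Overview of the paper}
Proposition \ref{prop:distinct} is proved in Section \ref{sec:distinct}.
Its hypothesis is checked for transpositions in Section \ref{sec:JM}, and
Theorem \ref{theo:main} is deduced in Section \ref{sec:characters}.

\section{Sums over distinct indices}
\label{sec:distinct}

\begin{proof}[Proof of Proposition \ref{prop:distinct}]
Consider the matrices
$$ P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\xi=P+iQ=\begin{pmatrix}1&i\\i&-1\end{pmatrix}. $$
We have $\xi^2=0$, and the upper left entry of $\xi$ is $1$.

Let $W=\bigotimes_{x\in I}\C^2$ and let $\Omega\in W$ be the tensor
product of copies of the first basis vector. For a $2\times2$ matrix $R$,
let $R_x$ act on $W$ as $R$ in the factor $x$ and as the identity in the
other factors. The operators $\xi_x$ commute, so the two properties of
$\xi$ give
\begin{equation}
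\label{eq:indicator}
\langle \xi_{x_1}\cdots\xi_{x_k}\Omega,\Omega\rangle=
\begin{cases}
1 & \text{if $x_1,\dots,x_k$ are distinct,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Denote by $S$ the sum whose norm is to be estimated, and define operators
on $V\otimes W$ by
$$ T_t=\sum_{x\in I}A_{t,x}\otimes\xi_x
=\sum_{x\in I}A_{t,x}\otimes P_x+i\sum_{x\in I}A_{t,x}\otimes Q_x. $$
Expanding the product and using \eqref{eq:indicator}, we find that
$$ \big\langle T_1\cdots T_k\,(u\otimes\Omega),\,v\otimes\Omega\big\rangle
=\langle Su,v\rangle \qquad\text{for all } u,v\in V. $$
Therefore $\|S\|\leq\|T_1\|\cdots\|T_k\|$.

Now let $R$ be either $P$ or $Q$. It has orthonormal eigenvectors
$w_{1},w_{-1}$ with eigenvalues $1,-1$. The space $V\otimes W$ is the
orthogonal sum of the subspaces
$V\otimes\bigotimes_{x\in I}w_{\varepsilon_x}$ over all choices of signs,
and on each of them $\sum_x A_{t,x}\otimes R_x$ acts as
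$\sum_x\varepsilon_xA_{t,x}$. Hence
$\|\sum_x A_{t,x}\otimes R_x\|\leq M$. It follows that $\|T_t\|\leq 2M$
and $\|S\|\leq(2M)^k$.
\end{proof}

\section{Estimates for sums of transpositions}
\label{sec:JM}

\subsection{Jucys--Murphy elements}
The \emph{content} of the box in column $p$ and row $q$ is $p-q$. For
$1\leq j\leq n$ let
$$ J_j=(1,j)+(2,j)+\cdots+(j-1,j), $$
so that $J_1=0$. The only fact we need about $\rho^\lambda$ is the
classical result of Jucys \cite{Juc74} and Murphy \cite{Mur81}:
\emph{every eigenvalue of $\rho^\lambda(J_j)$ is the content of a box of
$\lambda$.}

Let us recall why this holds. We have $J_j=K_j-K_{j-1}$, where $K_j$ is
the sum of all transpositions in $S_j$. By Frobenius' formula for the
character of a transposition, the central element $K_j$ acts on an
irreducible $S_j$-module $V^\mu$ as the sum of the contents of $\mu$. By
the branching rule, $V^\lambda$ is a direct sum of $S_{j-1}$-modules
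$V^\nu$, each lying in an $S_j$-module $V^\mu$ with
$\nu\subset\mu\subseteq\lambda$. On such a summand $J_j$ acts as the
content of the box $\mu\setminus\nu$.

\subsection{Signed sums}

\begin{lemma}
\label{lem:signed}
Let $b\in\{1,\dots,n\}$ and $I\subseteq\{1,\dots,n\}\setminus\{b\}$. For
any signs $\varepsilon_x=\pm1$,
$$ \Big\|\sum_{x\in I}\varepsilon_x\,\rho^\lambda\big((b,x)\big)\Big\|
\leq s(\lambda). $$
\end{lemma}

\begin{proof}
For $B\subseteq I$ put $X_B=\sum_{x\in B}\rho^\lambda\big((b,x)\big)$.
This is a sum of unitary involutions, so it is self-adjoint. Relabeling
the points shows that it is conjugate to $\rho^\lambda(J_{|B|+1})$. Its
eigenvalues are thus contents of boxes of $\lambda$, and
$$ 1-r(\lambda)\leq X_B\leq c(\lambda)-1 $$
in the order of self-adjoint operators. The signed sum equals
$X_B-X_{I\setminus B}$ with $B=\{x:\varepsilon_x=1\}$, so its norm is at
most $r(\lambda)+c(\lambda)-2\leq s(\lambda)$.
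\end{proof}

\section{Asymptotics of characters}
\label{sec:characters}

\subsection{The upper bounds: proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We may assume that $k=|\pi|\geq1$. Suppose that $\pi$ has $m$ non-trivial
cycles, of lengths $l_1,\dots,l_m$. Then $k=\sum_j(l_j-1)$, so $m\leq k$
and $m+k\leq n$. Let $I=\{m+1,\dots,n\}$ and
$$ (b_1,\dots,b_k)=(\underbrace{1,\dots,1}_{l_1-1},\ \dots,\
\underbrace{m,\dots,m}_{l_m-1}). $$
If $j,y_1,\dots,y_p$ are distinct, then $(j,y_1)\cdots(j,y_p)$ is the
cycle $(j,y_p,\dots,y_1)$. Consequently $(b_1,x_1)\cdots(b_k,x_k)$ is
conjugate to $\pi$ for each of the $(n-m)_k$ sequences of distinct
elements $x_1,\dots,x_k\in I$, and
$$ (n-m)_k\ \chi^\lambda(\pi)=\chi^\lambda\Bigg(
\sum_{\substack{x_1,\dots,x_k\in I\\ \text{distinct}}}
(b_1,x_1)\cdots(b_k,x_k)\Bigg). $$
By Lemma \ref{lem:signed}, Proposition \ref{prop:distinct} applies to
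$A_{t,x}=\rho^\lambda\big((b_t,x)\big)$ with $M=s(\lambda)$. Bounding the
normalized trace by the norm, we obtain
\begin{equation}
\label{eq:key}
|\chi^\lambda(\pi)|\leq\frac{\big(2s(\lambda)\big)^k}{(n-m)_k}.
\end{equation}
It remains to estimate the denominator.

If $k\geq n/6$, then \eqref{eq:FS} holds because
$|\chi^\lambda(\pi)|\leq1$. If $k<n/6$, then every factor of $(n-m)_k$
exceeds $n-2k>2n/3$. In this case \eqref{eq:key} gives
$|\chi^\lambda(\pi)|\leq(3s(\lambda)/n)^k$, and \eqref{eq:FS} follows
from $s(\lambda)\leq2\max\big(r(\lambda),c(\lambda)\big)$.

Finally, for any $k$ the number $N=n-m$ satisfies $N\geq k$ and
$N\geq n/2$. Hence
$$ (N)_k=\binom Nk\, k!\geq\left(\frac Nk\right)^k\left(\frac ke\right)^k
\geq\left(\frac n{2e}\right)^k. $$
Since $4e<11$, this turns \eqref{eq:key} into \eqref{eq:strong}.
\end{proof}

\subsection{Concluding remarks}
Little is lost in \eqref{eq:key} for diagrams with a few long rows of
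equal length. Fix $\pi$ and $p$, and let $\lambda$ be a rectangle with
$p$ rows whose length tends to infinity. Then $\chi^\lambda(\pi)$ tends
to $p^{-|\pi|}$ by the theorem of Vershik and Kerov \cite{VK81}, while
the right-hand side of \eqref{eq:key} tends to $(2/p)^{|\pi|}$. We do not
know whether the factor $2$ can be removed.

Our argument yields upper bounds only. The paper \cite{FS11} also
contains an exact character formula and error estimates for the
asymptotic formulas of Biane and of Vershik and Kerov, which we have
neither used nor reproved.

\end{document}
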